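# A short elementary proof of Qin's theorem on interacting urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin proved that the colour proportions in two interacting urns with polynomial reinforcement converge almost surely, and that under weak interaction and superlinear reinforcement the urns can favour opposite colours forever. This disproved a conjecture of Launay. We give a short proof of the full theorem, using only calculus and textbook martingale facts. It gives a larger explicit range of interaction parameters. A final section derives Qin's bounds on the critical parameter by the same means.

## 1. Introduction

### The model

Two urns contain black and red balls. At time $n$, urn $i$ holds $B_n(i)$ black and $R_n(i)$ red balls, and the totals over both urns are $B_n^*$ and $R_n^*$. As in [Q], assume $R_0(1)\ge1$ and $B_0(2)\ge1$.

Fix $p\in[0,1]$ and put $q=1-p$. Given the history $\mathcal F_n$, each urn independently receives one ball. The ball added to urn $i$ is black with probability
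$$
p\,\frac{W(B_n^*)}{W(B_n^*)+W(R_n^*)}+q\,\frac{W(B_n(i))}{W(B_n(i))+W(R_n(i))}.
$$
We assume that $W(0)\ge0$, that $W(k)>0$ for $k\ge1$, and that for some real $\alpha\ge1$,
$$
W(k)=k^\alpha+O(k^{\alpha-1})\qquad(k\to\infty).\tag{1}
$$
This includes all the power and polynomial weights of [Q].

Let $x_n,y_n$ be the proportions of black balls in the two urns. *Domination* is the event $\mathcal D$ that $(x_n,y_n)$ tends to $(0,0)$ or to $(1,1)$.

**Theorem 1.** *For all $\alpha\ge1$ and $p\in[0,1]$, the sequence $(x_n,y_n)$ converges almost surely. Moreover:*

*(i) If $\alpha=1$ and $p>0$, then $\lim x_n=\lim y_n$ almost surely, and $\mathbb P(\mathcal D)=0$.*

*(ii) If $\alpha>1$ and $p\le\dfrac{\alpha-1}{\alpha(\alpha+1)}$, then the equation*
$$
u=\frac{q\,u^\alpha}{u^\alpha+(1-u)^\alpha}+\frac p2
$$
*has a unique solution $u\in[0,1/2)$, and $\mathbb P\big((x_n,y_n)\to(u,1-u)\big)>0$.*

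### Previous results

Launay [L] introduced the model. He conjectured that for $\alpha>1$ and every $p>0$, almost surely only one colour is eventually drawn. This would imply $\mathbb P(\mathcal D)=1$.

Qin [Q, Theorem 1.2] disproved the conjecture by proving Theorem 1 for power and polynomial weights, with (ii) in the range
$$
p\le\frac{\min(\alpha-1,2)}{6\alpha}.
$$
For $W(k)=k$ and identical initial urns, the equality of the limits in (i) is due to Dai Pra, Louis and Minelli [DLM].

Xia [X] has since proved that domination has a sharp threshold in $p$, and has characterized implicitly the range in which $(u,1-u)$ is linearly stable. That paper takes Qin's finiteness, convergence and attraction results as a black box [X, Proposition 2.1]. I know of no proof of the theorem other than Qin's.

### What is new

The main contribution is the proof, which is complete in Sections 2–5. It uses no differential equation and no theorem from stochastic approximation.

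| Step | Proof in [Q] | Proof here |
|---|---|---|
| Approach to the equilibria | Asymptotic pseudotrajectories and chain transitive sets [B] | A telescoping sum |
| Finitely many equilibria | Cases in $p$ and analysis of an implicitly defined branch | A set of accumulation points is compact and open, hence empty |
| Attraction with positive probability | The attractor theorem [B, Theorem 7.3] | An induction with the triangle inequality |
| Stability of $(u,1-u)$ | Two calculus lemmas, each split at $\alpha=2$ | One hyperbolic substitution for all $\alpha>1$ |
| No domination for $\alpha=1$ | A refined recursion and stopped variance estimates | One positive supermartingale |

Our bound on $p$ in (ii) is Qin's multiplied by $6/(\alpha+1)$ for $\alpha\le3$, and by $3(\alpha-1)/(\alpha+1)$ for $\alpha\ge3$. Both factors are at least $3/2$. The bound is asymptotically sharp as $\alpha\to\infty$, as shown in the final remark.

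Section 6, which is not needed for Theorem 1, reproves Qin's second theorem [Q, Theorem 1.3]. We do not treat the separate results of [Q] on general weight sequences.

The potential in Lemma 1 and the idea of using analyticity come from [Q]. Lemma 1 is a standard stochastic gradient argument; compare [BT]. Trapping arguments for urns go back to [HLS]. Formula (2) below also appears in [X, Lemma 4.1].

## 2. Centred coordinates

Throughout, $\|\cdot\|$ is the maximum norm. The constants $C$, and those implicit in $O(\cdot)$, are deterministic and independent of time.

Let $\eta_n\in\{-1,1\}^2$ record the two balls added at step $n$, with $+1$ for black. For $n\ge1$ put
$$
X_n=(a_n,b_n)=\frac{\eta_1+\dots+\eta_n}{n}\in S:=[-1,1]^2,\qquad s_n=\frac{a_n+b_n}2.
$$
Then $X_n=(2x_n-1,\,2y_n-1)+O(1/n)$, so it suffices to study $X_n$. For a general point $(a,b)\in S$ we write $s=(a+b)/2$. Define
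$$
H(t)=\frac{(1+t)^\alpha-(1-t)^\alpha}{(1+t)^\alpha+(1-t)^\alpha},\qquad
G(a,b)=\big(qH(a)+pH(s),\ qH(b)+pH(s)\big),
$$
and $F(v)=G(v)-v$.

The function $H$ is an odd, increasing $C^1$ bijection of $[-1,1]$, and
$$
H(\tanh\theta)=\tanh\alpha\theta,\qquad H'(\tanh\theta)=\alpha\,\frac{\cosh^2\theta}{\cosh^2\alpha\theta}.\tag{2}
$$
In particular, $H$ and $H^{-1}$ are real analytic on $(-1,1)$.

Suppose $\alpha>1$. The last expression in (2) decreases strictly from $\alpha$ to $0$ on $[0,\infty)$, because $\tanh\theta<\alpha\tanh\alpha\theta$ for $\theta>0$. Thus $H'(1)=0$ and $H$ is strictly concave on $[0,1]$. Setting $\varphi(0)=\alpha$, we get that
$$
\varphi(t):=H(t)/t\ \text{ decreases continuously and strictly from }\alpha\text{ to }1\text{ on }[0,1].\tag{3}
$$

Now let $\alpha\ge1$ be arbitrary. The black and red counts are $n(1\pm a_n)/2+O(1)$ in urn 1, $n(1\pm b_n)/2+O(1)$ in urn 2, and $n(1\pm s_n)+O(1)$ in total. By (1), a count $k=nt+O(1)$ satisfies $W(k)/n^\alpha=t^\alpha+O(1/n)$, uniformly in $t\in[0,2]$. The denominator of $H$ is at least $2$, so $\mathbb E[\eta_{n+1}\mid\mathcal F_n]=G(X_n)+O(1/n)$. Hence
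$$
\eta_{n+1}=G(X_n)+e_{n+1}+r_n,\qquad \mathbb E[e_{n+1}\mid\mathcal F_n]=0,\quad \|e_{n+1}\|\le2,\quad \|r_n\|\le \frac Cn,\tag{4}
$$
and
$$
X_{n+1}-X_n=\frac{F(X_n)+e_{n+1}+r_n}{n+1}.\tag{5}
$$

## 3. Convergence

**Lemma 1.** *For all $\alpha\ge1$ and $p\in[0,1]$, $F(X_n)\to0$ almost surely.*

*Proof.* The Lipschitz field $F$ is the gradient of the bounded function
$$
L(a,b)=q\int_0^aH+q\int_0^bH+2p\int_0^{s}H-\frac{a^2+b^2}2 .
$$
Put $f_n=F(X_n)\cdot F(X_n)$. Taylor's formula and (5) give
$$
\mathbb E L(X_{n+1})-\mathbb E L(X_n)\ge\frac{\mathbb E f_n}{n+1}-\frac C{n^2}.
$$
Summing over $n$ shows that $\sum f_n/n<\infty$ almost surely. Also $|f_{n+1}-f_n|\le C/n$, so
$$
\sum_n|f_{n+1}^2-f_n^2|\le C\sum_n\frac{f_n+f_{n+1}}n<\infty.
$$
Thus $f_n$ converges. Its limit is $0$ because $\sum f_n/n<\infty$. ∎

Let $Z$ be the set of fixed points of $G$ in $S$, and let $Z'=Z\setminus\{\pm(1,1)\}$.

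**Lemma 2.** *If $\alpha>1$, then $Z$ is finite. If also $p>0$, then $Z'=Z\cap\{ab\le0\}\subset(-1,1)^2$.*

*Proof.* If $p=0$, then $Z=\{-1,0,1\}^2$ by (3). Let $p>0$. At a fixed point with $a,b>0$,
$$
2s=q\big(H(a)+H(b)\big)+2pH(s)\ge2qs+2pH(s).
$$
So $H(s)\le s$, which forces $s=1$. The case $a,b<0$ is symmetric. Hence $Z'=Z\cap\{ab\le0\}$, and this set is compact. On it $|s|\le1/2$, so $|a|,|b|\le q+pH(1/2)<1$.

The first fixed point equation determines $b$ explicitly from $a$:
$$
b=T(a):=2H^{-1}\!\Big(\frac{a-qH(a)}p\Big)-a .
$$
It therefore suffices to show that the compact set $A$ of first coordinates of points of $Z'$ is finite.

Since $Z'\subset(-1,1)^2$, each point of $A$ lies in an open interval $I\subset(-1,1)$ on which $T$ is analytic with values in $(-1,1)$. The set $A\cap I$ is exactly the zero set in $I$ of the analytic function $a\mapsto F_2(a,T(a))$. If these zeros accumulate in $I$, they fill $I$, by the identity theorem.

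So the set of accumulation points of $A$ is open in $\mathbb R$. It is also compact, hence empty. Therefore $A$ is finite. ∎

**Proof of convergence for $\alpha>1$.** By Lemma 1 and compactness, the distance from $X_n$ to $Z$ tends to $0$ almost surely. Since $Z$ is finite and $X_{n+1}-X_n\to0$, the sequence converges to a point $X_\infty\in Z$. ∎

## 4. The urns can favour opposite colours

For $c\in S$, write $Q(c,\delta)=\{v\in S:\|v-c\|\le\delta\}$.

**Lemma 3.** *Suppose that $\|G(v)-c\|\le\rho<\delta$ for all $v\in Q=Q(c,\delta)$. If $p=0$, suppose also that $c=(-1,1)$. Then, with positive probability, $X_n\in Q$ for all large $n$.*

*Proof.* Put $\gamma=(\delta-\rho)/2$. For all large $N$, the event $\|X_N-c\|\le\gamma$ has positive probability. Indeed, if $p>0$, every finite sequence of draws is possible. If $p=0$, the sequence $\eta_1=\dots=\eta_N=(-1,1)$ is possible.

By Azuma's inequality, conditionally on $\mathcal F_N$, the event
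$$
\|e_{N+1}+\dots+e_n\|\le\gamma n\quad\text{for all }n>N
$$
fails with probability at most $\sum_{n>N}4\exp(-\gamma^2n/8)$. So we can fix $N$ such that the two events occur together with positive probability, and such that $\|r_k\|\le\gamma$ for all $k\ge N$.

Suppose both events occur. Then $X_N\in Q$. If $X_N,\dots,X_{n-1}\in Q$, then (4) gives
$$
n\|X_n-c\|=\Big\|N(X_N-c)+\sum_{k=N}^{n-1}(\eta_{k+1}-c)\Big\|
\le N\gamma+(n-N)(\rho+\gamma)+n\gamma\le n\delta .
$$
By induction, $X_n\in Q$ for all $n\ge N$. ∎

**Proof of Theorem 1(ii).** With $m=1-2u$, the equation for $u$ becomes $qH(m)=m$. Since $1/\alpha<q\le1$, it has a unique solution $m\in(0,1]$ by (3). The point $c=(-m,m)$ is fixed by $G$, and we must show that $\mathbb P(X_\infty=c)>0$.

The Jacobian of $G$ at $c$ has nonnegative entries, and each of its rows sums to
$$
\kappa=qH'(m)+\alpha p .
$$
It suffices to prove that $\kappa<1$. For then, by continuity of the Jacobian, $G$ is a contraction in the maximum norm on some $Q(c,\delta)$. Lemma 3 puts $X_\infty$ in this set with positive probability, and $c$ is the only fixed point there.

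If $p=0$, then $m=1$ and $\kappa=0$. Otherwise write $m=\tanh\theta$, so that $q=\tanh\theta/\tanh\alpha\theta$. Put $\varepsilon=\alpha-1$.

We first show that $\theta\ge1$. Since $\coth\varepsilon=(1+\sinh^{-2}\varepsilon)^{1/2}\le1/\varepsilon+\varepsilon/2$, the addition formulas give
$$
\Big(1-\frac{\tanh1}{\tanh\alpha}\Big)^{-1}
=\cosh^21+\sinh1\cosh1\coth\varepsilon
\le3+2\Big(\frac1\varepsilon+\frac\varepsilon2\Big)
=\frac{\alpha(\alpha+1)}{\alpha-1}\le\frac1p .
$$
Thus $q\ge\tanh1/\tanh\alpha$. The ratio $\tanh\theta/\tanh\alpha\theta$ is strictly increasing in $\theta$ by (3), so $\theta\ge1$.

Now (2) and the inequality $e^\varepsilon>\alpha$ give
$$
qH'(m)=\alpha\,\frac{\sinh2\theta}{\sinh2\alpha\theta}\le\alpha e^{-2\varepsilon\theta}\le\alpha e^{-2\varepsilon}<\frac1\alpha .
$$
Hence $\kappa<\frac1\alpha+\frac{\alpha-1}{\alpha+1}<1$. ∎

## 5. Linear reinforcement

Let $\alpha=1$. Then $H(t)=t$ and $F(a,b)=\frac p2(b-a,\,a-b)$.

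**Convergence and equality of the limits.** The series $\sum(e_{n+1}+r_n)/(n+1)$ converges almost surely, being an $L^2$-bounded martingale plus an absolutely convergent series. If $p=0$, then $F=0$, so $X_n$ converges by (5). If $p>0$, then $a_n+b_n$ converges by (5), and $a_n-b_n\to0$ by Lemma 1. So $a_n$ and $b_n$ have a common limit.

**No domination for $p>0$.** We have $\inf_{k\ge1}W(k)>0$ and $W(k)=O(k)$. So the conditional probability of adding a black ball at step $n+1$ is at least a positive constant times $1/n$. By the conditional Borel–Cantelli lemma, $B_n^*\to\infty$ almost surely.

Since $B_n^*=B_0^*+n(1+s_n)$, (4) gives a constant $J$ such that
$$
\mathbb E[B_{n+1}^*-B_n^*\mid\mathcal F_n]=1+s_n+O(1/n)\ge\frac{B_n^*-J}n .
$$
Put $Y_n=B_n^*-J-2$. Its increments lie in $[0,2]$. So whenever $Y_n>0$,
$$
\mathbb E\Big[\frac1{Y_n}-\frac1{Y_{n+1}}\,\Big|\,\mathcal F_n\Big]
\ge\frac{\mathbb E[Y_{n+1}-Y_n\mid\mathcal F_n]}{Y_n(Y_n+2)}\ge\frac1{nY_n}.
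$$
As $(n+1)(1-1/n)\le n$, the process $(n/Y_n)_{n\ge N}$ is a positive supermartingale on the event $\{Y_N>0\}$. It is therefore almost surely bounded on that event.

Almost surely $Y_N>0$ for some $N$, so $\liminf B_n^*/n>0$. The same argument applies to red. Hence $\mathbb P(\mathcal D)=0$.

This completes the proof of Theorem 1. ∎

## 6. The critical parameter

Let $p_\alpha$ be the infimum of those $p'\in[0,1]$ such that $\mathbb P(\mathcal D)=1$ for every $p\ge p'$.

**Theorem 2** ([Q, Theorem 1.3]).

*(i) For $\alpha>1$, $p_\alpha<p^*:=\min(1/2,\,1-1/\alpha)$.*

*(ii) If $\alpha\ge3$ and $p\le1/2-(\log\alpha)/\alpha$, then $\mathbb P(\mathcal D)<1$.*

*(iii) Fix $p<1/2$. For all large $\alpha$ there are points $w_\alpha\in[0,1/2)\times(1/2,1]$ such that $\mathbb P((x_n,y_n)\to w_\alpha)>0$, and $w_\alpha\to(p,1)$ as $\alpha\to\infty$.*

The square used for (ii) and the compactness step in (i) come from [Q]. Lemma 4 below replaces Qin's classification of the equilibria for large $p$. Lemma 5 is a one-dimensional nonconvergence result in the spirit of Pemantle [P], and we prove it directly.

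**Proof of (ii).** Put $\ell=(\log\alpha)/\alpha$ and $c=(-1,1)$. By (2), and since $\alpha\log\alpha>2$,
$$
1-H(\ell)\le1-\tanh\alpha\ell=\frac2{\alpha^2+1}<\ell .
$$
On $Q(c,1-\ell)$ we have $a\le-\ell$ and $b\ge\ell$. Hence
$$
\|G(a,b)-c\|\le q(1-H(\ell))+2p<1-\ell .
$$
Lemma 3 applies, and this square contains neither $(1,1)$ nor $(-1,-1)$. ∎

**Proof of (iii).** For $p=0$, take $w_\alpha=(0,1)$ by Theorem 1(ii). Otherwise let $c=(2p-1,1)$ and $0<\delta<\min(p,1-2p)$.

On $Q(c,\delta)$, the quantities $-a$, $b$ and $s$ are positive and bounded away from $0$. By (2), $G\to(-q+p,\,q+p)=c$ uniformly there as $\alpha\to\infty$. So Lemma 3 gives $\mathbb P(X_\infty\in Q(c,\delta))>0$ for all large $\alpha$.

Since $Z$ is finite, the law of $X_\infty$ then has an atom in $Q(c,\delta)$. As $\delta$ is arbitrarily small, an atom nearest to $c$ tends to $c$. Take $w_\alpha$ to be this atom in the original coordinates. ∎

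For (i), fix $\alpha>1$ and factor the drift of $s_n$:
$$
\frac{F_1+F_2}2=sK,\qquad K(a,b)=-1+q\,\frac{H(b)-H(-a)}{b+a}+p\,\frac{H(s)}s .
$$
Both fractions are difference quotients of the increasing $C^1$ function $H$. They are therefore nonnegative and extend continuously to $s=0$. Thus $K$ is jointly continuous in $(a,b,p)$.

**Lemma 4.** *If $p\ge p^*$, then $K>0$ on $Z'$.*

*Proof.* Swapping the coordinates, or negating both, preserves $Z'$ and $K$. By Lemma 2 we may therefore assume $s\ge0$ and $a=-t\le0$. The first fixed point equation reads
$$
qH(t)-t=pH(s)\ge0 .
$$
If $t=0$, then $s=0$ and $K=\alpha-1>0$.

If $t>0$, then $1\le q\varphi(t)<q\alpha$. So $p<1-1/\alpha$, and the hypothesis forces $p\ge1/2\ge q$. Now $pH(s)<qH(t)$ gives $s<t$. By (3),
$$
K\ge p\varphi(s)-1>q\varphi(t)-1\ge0 .\qquad∎
$$

**Lemma 5.** *If $p>0$, $v\in Z'$ and $K(v)>0$, then $\mathbb P(X_\infty=v)=0$.*

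*Proof.* Since $sK=0$ at fixed points, $s=0$ at $v$. Let $\bar e_n$ be the average of the two coordinates of $e_n$. By (5),
$$
s_{n+1}=s_n+\frac{K(X_n)s_n+\bar e_{n+1}}{n+1}+O(n^{-2}).\tag{6}
$$
The two draws are conditionally independent, so $\bar e_{n+1}$ has conditional variance $\frac14\sum_{i=1}^2(1-G_i(X_n)^2)+O(1/n)$.

As $G(v)=v\in(-1,1)^2$, we can choose a neighbourhood $U$ of $v$ and $\lambda\in(0,1]$ such that $K\ge0$ on $U$, and this variance is at least $\lambda$ whenever $X_n\in U$ and $n$ is large. It suffices to show, for each large $n_0$, that the event
$$
E=\{X_n\in U\text{ for all }n\ge n_0,\ \ s_n\to0\}
$$
is null.

Let $\sigma_n=1$ if $s_n\ge0$ and $\sigma_n=-1$ otherwise. For $n\ge n_0$, put $\zeta_{n+1}=\sigma_n\bar e_{n+1}$ if $X_n\in U$. Otherwise let $\zeta_{n+1}$ be an independent fair sign, enlarging the filtration accordingly. These are martingale differences bounded by $2$, with conditional variances at least $\lambda$.

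On $E$, multiplying (6) by $\sigma_n$ gives $|s_{n+1}|\ge|s_n|+\zeta_{n+1}/(n+1)-C/n^2$. Summing from $N\ge n_0$ yields
$$
V_N:=\sqrt N\sum_{n>N}\frac{\zeta_n}n\le\frac C{\sqrt N}\qquad\text{on }E.
$$

Write $\mathbb E_N$ for expectation given $\mathcal F_N$. Then $\mathbb E_NV_N=0$ and $\lambda/2\le\mathbb E_NV_N^2\le4$. Azuma's inequality gives $\mathbb E_NV_N^4\le C$. By Hölder's inequality,
$$
\mathbb E_NV_N^+=\tfrac12\mathbb E_N|V_N|\ge\frac{(\mathbb E_NV_N^2)^{3/2}}{2(\mathbb E_NV_N^4)^{1/2}}\ge\mu
$$
for a constant $\mu>0$ independent of $N$. Splitting over $E$ and $E^c$ and using Cauchy–Schwarz, we get
$$
\mu\le C/\sqrt N+2\,\mathbb P(E^c\mid\mathcal F_N)^{1/2}.
$$
By Lévy's 0–1 law, the right side tends to $0$ almost surely on $E$. Hence $\mathbb P(E)=0$. ∎

**Proof of (i).** The set of $(a,b,p)\in S\times[0,1]$ with $F=0$, $ab\le0$ and $K\le0$ is compact. By Lemma 4, $p<p^*$ on this set. So there is $p_0\in(0,p^*)$ such that $K>0$ on $Z'$ for every $p\ge p_0$.

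For these $p$, Lemma 5 excludes each of the finitely many points of $Z'$ as a limit. Thus $X_\infty=\pm(1,1)$ almost surely, and $p_\alpha\le p_0<p^*$. ∎

**Remark.** In the notation of Section 4, $K(-m,m)=\kappa-1$. This is positive when $1/\alpha\le p<1-1/\alpha$. By Lemma 5, the limit $(u,1-u)$ then has probability zero. So the bound $\frac{\alpha-1}{\alpha(\alpha+1)}\sim\frac1\alpha$ in Theorem 1(ii) is asymptotically sharp as $\alpha\to\infty$.
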